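\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{princ}[thm]{Principle}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\RCA{\textup{\textsf{RCA}}}
\def\WKL{\textup{\textsf{WKL}}}
\def\PA{\textup{\textsf{PA}}}
\def\UNC{\textup{\textsf{UNC}}}
\def\IPP{\textup{\textsf{IPP}}}
\def\WPHP{\textup{\textsf{WPHP}}}
\def\BS{\textup{\textsf{B}}\Sigma^0_2}
\def\CS{\textup{\textsf{C}}\Sigma^0_2}
\def\Sc{\mathcal{S}}
\def\X{\mathcal{X}}
\def\st{\operatorname{st}}
\def\uh{{\upharpoonright}}

\begin{document}
\title{Countably many Cauchy reals in Reverse Mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

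\begin{abstract}
In textbooks, a real number is a Cauchy sequence of rationals, while Reverse Mathematics normally adds a rate of convergence.
Freund, Pischke, and Uftring have developed analysis without this rate and left open whether the base theory $\RCA_0$ then proves that the reals are uncountable.
We show that it does not: there is a model of $\WKL_0$ in which a single family of Cauchy sequences lists all reals.
The model also satisfies the $\Sigma^0_2$ weak pigeonhole principle and any prescribed first-order sentence consistent with Peano arithmetic.
In addition, we characterise over $\RCA_0$ when the reals are countable, and show that the completion of every countable metric space is then countable too.
The model is based on an idea from Normann and Sanders' study of open sets, namely a stratified structure whose points accumulate at a point that it omits.
\end{abstract}

\maketitle
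\thispagestyle{empty}

\section{Introduction}
We begin with a warning about terminology. In this paper, a \emph{real} is a Cauchy sequence of rationals \emph{without a rate of convergence}. The reals customary in Reverse Mathematics, which come with a rate, are called \emph{fast}.

\subsection{Aim and motivation}
Cantor proved in 1874 that every list of real numbers omits a real number. For fast reals, this theorem is provable in $\RCA_0$, the base theory of Reverse Mathematics (RM hereafter; see \cite[II.4.9]{Sim}). However, the rate is extra data, and removing such data can change the status of a theorem considerably. Normann and Sanders demonstrate this for open sets in \cite{NS20}, and for the non-existence of an injection from $[0,1]$ to $\N$ in \cite{NS22}. Both studies take place in higher-order arithmetic.

\smallskip

Freund, Pischke, and Uftring \cite{FPU} stay within second-order arithmetic and remove the rate. Much of real analysis then turns out to have low logical strength. Among the theorems they study is the following.

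\begin{princ}[$\UNC$]
For every family $(x_i)_{i\in\N}$ of reals, there is a real $y$ such that $y\neq x_i$ for all $i\in\N$.
\end{princ}

They derive $\UNC$ from the infinite pigeonhole principle $\IPP$ and show that $\UNC$ is $\Pi^1_1$-conservative over $\RCA_0$. Whether $\RCA_0$ proves $\UNC$ is stated as an open problem in \cite[\S1]{FPU}. To our knowledge, these two upper bounds are all that is known about the strength of $\UNC$.

\smallskip

The difficulty with the diagonal argument is easy to locate. One chooses the $i$-th digit of $y$ by looking at the current approximation of $x_i$. Each digit eventually settles, but for $y$ to be Cauchy, the first $k$ digits must settle \emph{simultaneously}, and this calls for $\IPP$. Our aim is to show that no other argument avoids this obstacle. Below, $\WPHP$ is the weak pigeonhole principle for $\Sigma^0_2$-formulas from Section \ref{rm}.

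\begin{thm}\label{main}
Let $\theta$ be a sentence of first-order arithmetic that is consistent with $\PA$. There is a countable model of $\WKL_0+\WPHP+\theta+\neg\UNC$.
\end{thm}

\subsection{Overview}\label{over}
We describe the contents of Sections \ref{char} and \ref{model}; definitions may be found in Sections \ref{prelim} and \ref{char1}.

\smallskip

First of all, Section \ref{char} determines what it takes for $\UNC$ to fail. A \emph{clock} is a non-decreasing function approximated from below, such as the least rate of convergence of a real. By Theorem \ref{equiv}, $\RCA_0$ proves that the reals are countable if and only if both of the following hold.
\begin{enumerate}
\item[(a)] There is a set $Z$ such that every set is a limit of a $Z$-computable sequence.
\item[(b)] There is a family of clocks such that every clock is bounded by a member.
\end{enumerate}

Secondly, Section \ref{model} provides a model of (a) and (b). The idea is taken from the proof of \cite[Theorem 3.5]{NS20}. There, the reals of the model form an increasing union $\bigcup_k A_k$, and points $x_k\in A_{k+1}\setminus A_k$ are chosen that converge to a point outside the union. As the limit is missing, the model regards $\{x_k:k\in\N\}$ as closed, and the Heine--Borel theorem fails for this set.

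\smallskip

We build a Scott set $\Sc=\bigcup_n\Sc_n$ with a missing point $\lambda$ in the same spirit. Since $\lambda$ is missing, every $Q\in\Sc$ disagrees with $\lambda$ infinitely often, and the positions of disagreement define a clock. New points at higher levels approach $\lambda$ so closely that these clocks outgrow everything definable from $\lambda$ and the lower levels. We then realise $\Sc$ as the standard system of a model in which $\lambda$ is a computable limit. Every \emph{number} of this model codes some $Q\in\Sc$, so the clocks form a family as in (b).

\smallskip

Thirdly, we draw some consequences in Section \ref{cons}. For instance, the Baire category theorem from \cite{FPU} is not provable in $\WKL_0$ either. We close this section by crediting the other tools that we use.

\begin{rem}[Provenance]
The almost everywhere domination in Section \ref{scott} is the familiar bounding property of random reals. Section \ref{limit} is a form of Friedberg jump inversion with Shore blocking and true stages. Towsner \cite{Tow} has shown that arbitrary sets can be made $\Delta^0_2$ while preserving $\Sigma^0_1$-induction; we need the finer control given by Lemma \ref{open}. Section \ref{wkl} is the low basis theorem of \cite{JS}, whose formalisation with $\Sigma^0_1$-induction may be found in \cite[I.3]{HP}. That $\WPHP$ is strictly weaker than $\IPP$ is due to Belanger, Chong, Wang, Wong, and Yang \cite{BCWWY}, who also connect $\WPHP$ to randomness. Finally, Bauer and Hanson \cite{BH} construct a topos with countably many Dedekind reals. Their result concerns intuitionistic logic, whereas our logic is classical.
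\end{rem}

\section{Preliminaries}\label{prelim}
We fix notation for RM in Section \ref{rm} and recall some facts on models of arithmetic in Section \ref{moa}. We write $\N$ for the numbers of the theory or model at hand and $\omega$ for the standard numbers.

\subsection{Reverse Mathematics}\label{rm}
We refer to \cite{Sim} for $\RCA_0$ and $\WKL_0$. We often use that $\RCA_0$ proves \emph{strong $\Sigma^0_1$-collection}: for a $\Sigma^0_1$-formula $(\exists s)\psi(x,s)$ and $b\in\N$, there is $t$ such that every $x<b$ with a witness $s$ has a witness $s\leq t$.

\begin{defi}[Reals, following \cite{FPU}]
A \emph{real} is a sequence $(q_n)_{n\in\N}$ in $\Q$ such that
\[
(\forall \varepsilon>0)(\exists v)(\forall m,n\geq v)(|q_m-q_n|<\varepsilon).
\]
Two reals are \emph{equal} if their difference tends to zero. A \emph{family} of reals is a double sequence $(x_{i,n})_{i,n\in\N}$ such that each $x_i=(x_{i,n})_{n\in\N}$ is a real. No uniformity in $i$ is assumed.
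\end{defi}

The same definitions apply to Cauchy sequences in a non-empty countable metric space $(A,d)$. As in \cite[II.5]{Sim}, the metric comes with rational approximations $d_n$ such that $|d_n-d|\leq 2^{-n}$.

\smallskip

Next, consider the following schemes, where set parameters are allowed.
\begin{itemize}
\item $\BS$: there is no $\Sigma^0_2$-definable injection from $[0,a+1)$ to $[0,a)$.
\item $\WPHP$: for $a>0$, there is no $\Sigma^0_2$-definable injection from $[0,2a)$ to $[0,a)$.
\item $\CS$: there is no $\Sigma^0_2$-definable injection from $\N$ to any $[0,a)$.
\end{itemize}
The first is equivalent to $\Sigma^0_2$-bounding (\cite{DP}) and hence to $\IPP$ (\cite{Hir}). Each scheme implies the next, and $\RCA_0$ does not prove $\CS$ (see \cite{BCWWY}).

\subsection{Models of arithmetic}\label{moa}
Let $N$ be a nonstandard model of $\PA$ and write $i(j)$ for the $j$-th binary digit of $i$. Then $i\in N$ \emph{codes} the set $\{j\in\omega:i(j)=1\}$. The \emph{standard system} of $N$ consists of the sets so coded; it contains the trace on $\omega$ of every $N$-definable set. A \emph{Scott set} is an $\omega$-model of $\WKL_0$. We use the following theorem of Scott (\cite{Sco}; see also \cite[Ch.~13]{Kaye}).

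\begin{thm}\label{scottthm}
For every countable Scott set $\Sc$ and every consistent computable theory $T\supseteq\PA$, there is a countable nonstandard model of $T$ with standard system $\Sc$.
\end{thm}

Now let $M$ be an initial segment of $N$ closed under exponentiation. A set or function $Z$ on $M$ is \emph{piecewise coded} if each initial segment $Z\uh s$ is coded in $M$. In this case, every $\Sigma^0_1(Z)$-formula is equivalent in $M$ to one of the form $(\exists s)\psi(x,p,Z\uh s)$, where $p\in M$ and $\psi$ is a bounded first-order formula, possibly involving exponentiation. If all $\Sigma^0_1(Z)$-definable subsets of $M$ are piecewise coded, then $\Sigma^0_1(Z)$-induction holds and the $\Delta^0_1(Z)$-sets form a model of $\RCA_0$.

\section{Clocks and the uncountability of the reals}\label{char}
We prove the characterisation announced in Section \ref{over}, working in $\RCA_0$ throughout this section.

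\subsection{Introduction}\label{char1}
The following two notions are central.

\begin{defi}[Clocks and limits]\label{cl}~
\begin{itemize}
\item A \emph{clock} is a function $f:\N^2\to\N$, non-decreasing in both arguments, such that $s\mapsto f(k,s)$ is bounded for each $k$. We write $f[k]$ for $\max_s f(k,s)$. The map $k\mapsto f[k]$ need not exist as a set.
\item A family of clocks $(f_i)_{i\in\N}$ is \emph{cofinal} if for every clock $f$ there is $i$ such that $f[k]\leq f_i[k]$ for all $k$.
\item A set or function $X$ is a \emph{limit of $Z$} if there is a $Z$-computable function $a$ such that $(\forall b)(\exists s)(\forall x<b)(\forall t\geq s)(a(x,t)=X(x))$.
\end{itemize}
\end{defi}

If the graph of a function is a limit of $Z$, then so is the function: at stage $t$, guess the least value $v\leq t$ suggested by the approximation of the graph.

\begin{lemma}\label{clock}~
\begin{enumerate}
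\item[(a)] For a clock $f$ and $k\in\N$, we have $(\forall k'\leq k)(f(k',s)=f[k'])$ for all sufficiently large $s$.
\item[(b)] Let $\varphi$ be $\Pi^0_1$ with $(\forall k)(\exists v)\varphi(k,v)$, and suppose that $\varphi(k,v)$ implies $\varphi(k',v')$ for $k'\leq k$ and $v'\geq v$. Then there is a clock $f$ with $(\forall k)\varphi(k,f[k])$. It is obtained uniformly in the parameters of $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply strong $\Sigma^0_1$-collection to $(\exists s)(f(k',s)\geq v)$ for $k'\leq k$ and $v\leq f[k]$.

For (b), write $\varphi(k,v)$ as $(\forall t)\psi(k,v,t)$. Let $h(k,s)$ be the least $v\leq s$ with $(\forall t\leq s)\psi(k,v,t)$, and $s$ if there is none. Put
\[
f(k,s):=\max\{h(k',s'):k'\leq k,\ s'\leq s\}.
\]
If $\varphi(k,v)$, then $f(k,s)\leq v$ for all $s$, so $f$ is a clock. If $\varphi(k,f[k])$ were false, then $\varphi(k,v)$ would fail for all $v\leq f[k]$. By collection, all these failures are witnessed by some stage $s>f[k]$. Then $h(k,s)>f[k]$, a contradiction.
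\end{proof}

\subsection{Main result}
The following theorem also shows that the choice of the space $\R$ is immaterial.

\begin{thm}[$\RCA_0$]\label{equiv}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\UNC$ fails.
\item[(ii)] There is $Z$ such that every set is a limit of $Z$, and there is a cofinal family of clocks.
\item[(iii)] For every countable metric space $(A,d)$, there is a family of Cauchy sequences in $A$ such that every Cauchy sequence in $A$ equals a member.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly, (iii) implies (i). For (i)$\to$(ii), let $Z$ be a family $(x_i)_{i\in\N}$ that lists all reals. For a binary string $\nu$, let $I_\nu$ be the corresponding closed interval of length $3^{-|\nu|}$ from the construction of the middle-thirds Cantor set. Distinct intervals of level $n$ are at least $3^{-n}$ apart.

Given a set $X$, the left endpoints of the intervals $I_{X\uh t}$ form a real, say equal to $x_i$. Let $a(n,t)$ be the last bit of the first $\nu\in2^{n+1}$ for which $I_\nu$ is nearest to $x_{i,t}$. For given $b$ and all large $t$, the distance from $x_{i,t}$ to $I_{X\uh b}$ is less than $3^{-b}/2$. Then $a(n,t)=X(n)$ for all $n<b$, so $X$ is a limit of $Z$.

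Next, Lemma \ref{clock} yields a family of clocks $(\mu_i)_{i\in\N}$ such that $|x_{i,m}-x_{i,n}|\leq3^{-k}$ for $m,n\geq\mu_i[k]$. We claim that the clocks
\[
f_i(k,s):=\mu_i(k+2^{i+1}+1,s)
\]
are cofinal. Let $f$ be any clock and let $\pi(k)$ be the exponent of $2$ in $k+1$. Define $\nu_s\in2^s$ bit by bit: $\nu_s(k)$ is the least bit for which $I_{\nu_s\uh(k+1)}$ has distance at least $3^{-k-1}/2$ from $x_{\pi(k),f(k,s)}$. By Lemma \ref{clock}(a), $\nu_s\uh k$ is eventually constant for each $k$. Hence the left endpoints of the $I_{\nu_s}$ form a real, say equal to $x_i$.

Suppose $\pi(k)=i$. The real just defined stays at distance at least $3^{-k-1}/2>3^{-k-2}$ from $x_{i,f[k]}$, and therefore $f[k]<\mu_i[k+2]$. For arbitrary $k$, there is $k'$ with $k\leq k'<k+2^{i+1}$ and $\pi(k')=i$. Thus $f[k]\leq f[k']<\mu_i[k'+2]\leq f_i[k]$, as claimed.

\smallskip

For (ii)$\to$(iii), fix $Z$, a cofinal family $(f_i)_{i\in\N}$, and $a_0\in A$. We define a sequence $x=(x_s)_{s\in\N}$ in $A$, uniformly in a triple $(e,i,j)$. Let $c^s_k$ be $\Phi^Z_e(f_i(k,s),f_j(k,s))$ if this computation yields an element of $A$ within $s$ steps, and $a_0$ otherwise. By Lemma \ref{clock}(a) and strong collection, for each $k$ the tuple $(c^s_0,\dots,c^s_k)$ eventually has a constant value $(c_0,\dots,c_k)$. Let $l(s)$ be the largest $l\leq s$ such that
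\begin{equation}\label{test}
d_{k+2}(c^s_k,c^s_{k+1})\leq2^{-k}
\end{equation}
holds for all $k<l$, and put $x_s:=c^s_{l(s)}$.

If \eqref{test} fails for some final pair $(c_k,c_{k+1})$, then $x$ is eventually constant. Otherwise, for each $k$ and all large $s$ we have $l(s)\geq k$ and $c^s_k=c_k$, whence
\begin{equation}\label{near}
d(x_s,c_k)\leq 2^{2-k}.
\end{equation}
In both cases $x$ is Cauchy, so we have defined a family.

Now let $y$ be any Cauchy sequence in $A$. It is a limit of $Z$, say via $\Phi^Z_e$. By Lemma \ref{clock}(b) and cofinality, there is $i$ such that $d(y_m,y_n)\leq2^{-k-1}$ for $m,n\geq f_i[k]$. The formula
\[
(\forall n\leq f_i[k])(\forall t\geq v)(\Phi^Z_e(n,t)=y_n)
\]
is $\Pi^0_1$, because `$n\leq f_i[k]$' is $\Sigma^0_1$. So in the same way there is $j$ such that it holds for $v=f_j[k]$ and all $k$. For the triple $(e,i,j)$ we then have $c_k=y_{f_i[k]}$. All final pairs satisfy \eqref{test}, and \eqref{near} shows that $x$ equals $y$.
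\end{proof}

As an illustration, $\BS$ implies that $f(k,s):=1+\max_{i\leq k}f_i(k,s)$ is a clock, so that no family is cofinal. This recovers the implication $\IPP\to\UNC$ from \cite{FPU}. In particular, a model of $\RCA_0+\neg\UNC$ cannot be an $\omega$-model.

\section{A model with countably many reals}\label{model}
We prove Theorem \ref{main}. The model is built in Sections \ref{scott} to \ref{wkl}, and its properties are verified in Sections \ref{cof} and \ref{php}. We identify subsets of $\omega$ with elements of $2^\omega$, and we count the elements of a set in increasing order starting from $0$.

\subsection{A Scott set with a missing point}\label{scott}
In the following lemma, (a) and (b) express that $\Sc$ omits $\lambda$ but comes very close to it. Item (c) is only needed for $\WPHP$.

\begin{lemma}\label{S}
There are a countable Scott set $\Sc$ and $\lambda\in2^\omega$ with the following properties.
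\begin{enumerate}
\item[(a)] Every $Q\in\Sc$ disagrees with $\lambda$ infinitely often.
\item[(b)] If $P\in\Sc$ and $g:\omega\to\omega$ is arithmetical in $\lambda\oplus P$, then there is $Q\in\Sc$ such that for all $m$, the $m$-th element of $Q\mathbin\triangle\lambda$ is at least $g(m)$.
\item[(c)] If $P\in\Sc$ and $E\subseteq2^\omega$ is arithmetical in $\lambda\oplus P$ and has positive measure, then $E\cap\Sc\neq\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda$ and $r_{n,j}$, for $n,j\in\omega$, be independent uniformly distributed elements of $2^\omega$, and put $R_n:=\bigoplus_j r_{n,j}$. We define infinite sets $\omega=D_0\supseteq D_1\supseteq\cdots$ that do not depend on these random variables. Given $D_0,\dots,D_n$, put
\[
A_n:=(\lambda\setminus D_n)\oplus D_0\oplus\dots\oplus D_n\oplus R_0\oplus\dots\oplus R_{n-1}.
\]
The arithmetical definitions of a function from $\lambda\oplus A_n$ give countably many partial Borel maps $G_0,G_1,\dots$ from the probability space to $\omega^\omega$. Choose $h_n(m)$ so large that for each $j\leq m$, the probability that $G_j$ is defined and $G_j(m)>h_n(m)$ is at most $2^{-m}$. By the Borel--Cantelli lemma, almost surely every function arithmetical in $\lambda\oplus A_n$ is eventually bounded by $h_n$. Let $D_{n+1}$ be an infinite subset of $D_n$ whose $m$-th element is at least $h_n(m)$, for all $m$.

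Let $\Sc_n$ consist of the sets arithmetical in $A_n$. Since $A_{n+1}$ computes $A_n$, the union $\Sc:=\bigcup_n\Sc_n$ is a countable Turing ideal closed under the jump, hence a Scott set. We show that (a)--(c) hold almost surely.

For (a), note that $\lambda\cap D_n$ is independent of $A_n$ and has an atomless distribution, while $\Sc_n$ is countable. So almost surely $\lambda\notin\Sc_n$ for all $n$, and $\Sc$ is closed under finite changes.

For (b), let $P\in\Sc_n$ and consider $Q_0:=\lambda\setminus D_{n+1}\in\Sc_{n+1}$. As $Q_0\mathbin\triangle\lambda\subseteq D_{n+1}$, the $m$-th element of this set is at least $g(m)$ for all but finitely many $m$. To obtain $Q$, change $Q_0$ so that it agrees with $\lambda$ below the largest of the exceptional values $g(m)$.

For (c), there are countably many arithmetical definitions of a set $E$ from $\lambda\oplus A_n$, and $R_n$ is independent of $\lambda\oplus A_n$. So almost surely each such $E$ of positive measure contains some $r_{n,j}$, and $r_{n,j}\in\Sc_{n+1}$.
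\end{proof}

\subsection{Turning the missing point into a limit}\label{limit}
Fix $\Sc$ and $\lambda$ as in Lemma \ref{S}, and let $\theta$ be a $\Sigma_k$-sentence consistent with $\PA$. By Theorem \ref{scottthm}, there is a countable nonstandard $N\models\PA+\theta$ with standard system $\Sc$. Since $\lambda$ is not available in $N$, we carry out a construction in $N$ along \emph{all} binary strings, and select the branch $\lambda$ afterwards.

\smallskip

We work in $N$. For a finite sequence $\tau$, let $W(\tau)$ be the set of codes of bounded formulas, with parameters and one free variable, that are true of some initial segment of $\tau$. This set is definable via a partial satisfaction predicate, and it grows when $\tau$ is extended.

By recursion on the binary string $\rho$, we define a finite sequence $\sigma_\rho$ of binary strings with last entry $\rho$. We write $u_\rho:=|\sigma_\rho|-1$ for the position of this entry. For the empty string, $\sigma_\rho$ is a sequence of empty strings of some fixed nonstandard length. Given $\sigma_\rho$, call $\tau\supseteq\sigma_\rho$ a \emph{$\rho$-extension} if all its new entries properly extend $\rho$. Let $\tau$ be the least $\rho$-extension such that:
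\begin{enumerate}
\item[(C1)] $W(\tau)\cap[0,u_\rho]$ has the largest size possible for a $\rho$-extension;
\item[(C2)] $|\tau|\geq2^c$, where $c$ is the code of $\sigma_\rho$, and every true $\Sigma_k$-statement $(\exists w)\chi(w)$ with code at most $u_\rho$ has a witness below $|\tau|$.
\end{enumerate}
Such a $\tau$ exists: first meet (C1) by induction in $N$, and then pad to meet (C2). For $j<2$, let $\sigma_{\rho j}$ be $\tau$ followed by the single entry $\rho j$.

\smallskip

We now step outside $N$ and define, for $n\in\omega$,
\[
u_n:=u_{\lambda\uh n},\qquad M:=\{x\in N:(\exists n\in\omega)(x\leq u_n)\},\qquad Z:=\bigcup_{n\in\omega}\sigma_{\lambda\uh n}.
\]
By (C2), $M$ is closed under exponentiation and is a $\Sigma_k$-elementary substructure of $N$. In particular, $M\models\theta$. Moreover, $Z:M\to M$ is piecewise coded. As $M$ contains nonstandard numbers, the sets coded by elements of $M$ are exactly those in $\Sc$.

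\begin{lemma}\label{block}
Let $\psi(\cdot)$ be a bounded formula with parameters in $M$ and code at most $u_n$. If $\psi(Z\uh s)$ holds for some $s\in M$, then it holds for some $s\leq u_{n+1}$. Hence $M$ satisfies $\Sigma^0_1(Z)$-induction and every $\Sigma^0_1(Z)$-set is a limit of $Z$.
\end{lemma}
\begin{proof}
Let $\tau=Z\uh u_{n+1}$ be the sequence chosen for $\rho=\lambda\uh n$. Every longer initial segment of $Z$ is also a $\rho$-extension. By (C1), it adds no element to $W(\tau)\cap[0,u_n]$, which proves the first claim.

Given a formula $(\exists s)\psi(x,p,Z\uh s)$ and $b\in M$, the codes of its instances for $x<b$ lie below a single $u_n$. So all necessary witnesses lie below $u_{n+1}+1$. This shows that the set defined is piecewise coded, and that its natural approximation converges on each initial segment.
\end{proof}

Call $t\leq s$ \emph{true at $s$} if $Z(t)$ is a proper initial segment of $Z(t')$ whenever $t<t'\leq s$. This relation is $Z$-computable.

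\begin{lemma}\label{true}
If $s\geq u_n$, the stages $t\leq u_n$ that are true at $s$ are exactly $u_0,\dots,u_n$.
\end{lemma}
\begin{proof}
We have $Z(u_m)=\lambda\uh m$, and all later entries properly extend this string. So $u_m$ is true at $s$ for $m\leq n$. If $u_m<t<u_{m+1}$, then $|Z(t)|\geq m+1=|Z(u_{m+1})|$, so $t$ is not true at any $s\geq u_{m+1}$. Stages $t<u_0$ are excluded because $Z(u_0)$ is empty.
\end{proof}

\subsection{Adding weak K\"onig's lemma}\label{wkl}
We add paths through trees in such a way that all new sets are limits of $Z$. In this section, `limit' is read in $M$ as in Definition \ref{cl}, and applies to arbitrary subsets of $M$. Call $X\subseteq M$ \emph{low} if every $\Sigma^0_1(X)$-set is a limit of $Z$. Limits of $Z$ are piecewise coded, so $M$ satisfies $\Sigma^0_1(X)$-induction for low $X$. The graph of $Z$ is low by Lemma \ref{block}.

\begin{lemma}\label{low}
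If $X$ is low and $T$ is an infinite $\Delta^0_1(X)$ binary tree in $M$, then $T$ has a path $G$ such that $X\oplus G$ is low.
\end{lemma}
\begin{proof}
Fix a universal $X$-computable predicate `$e$ halts on $\sigma$', monotone in the binary string $\sigma$. Thus, for piecewise coded $G$, each $\Sigma^0_1(X\oplus G)$-statement says that some $e$, computed from its parameters, halts on an initial segment of $G$. For a binary string $\nu$, put
\[
T_\nu:=\{\sigma\in T:\text{no $e<|\nu|$ with $\nu(e)=0$ halts on $\sigma$}\}.
\]
Being infinite is a $\Pi^0_1(X)$-property of $T_\nu$. So for each $b$ there is a lexicographically least $\nu_b\in2^b$ with $T_{\nu_b}$ infinite. Appending ones to $\nu$ does not change $T_\nu$, and hence the $\nu_b$ are initial segments of a single $J$.

By strong collection, the finite trees $T_\nu$ with $|\nu|\leq b$ have a common bound $h$ on their height. This has two consequences. First of all, $J$ is a limit of $X$: at stage $s$, guess $J(e)$ from the least $\nu\in2^{e+1}$ for which $T_\nu$ has a node of length $s$. Secondly, if $\sigma\in T_{\nu_b}$ and $|\sigma|>h$, then for all $e<b$,
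\begin{equation}\label{J}
e\text{ halts on }\sigma\quad\leftrightarrow\quad J(e)=1.
\end{equation}
Indeed, if $J(e)=1$, then $T_{\nu_e0}$ is finite and does not contain $\sigma$.

Let $e(x)$ be an index that halts on $\sigma$ exactly if $\sigma(x)=1$, and put $G(x):=J(e(x))$. By \eqref{J}, for any $l$ and all large $b$, the long nodes of $T_{\nu_b}$ extend $G\uh l$. So $G$ is a piecewise coded path through every $T_{\nu_b}$. By \eqref{J} again, $J$ is the set of indices that halt on an initial segment of $G$. Hence every $\Sigma^0_1(X\oplus G)$-set is a limit of $X$.

It remains to show that a limit $A$ of $X$, say via $a$, is a limit of $Z$. For $v<2$, the set $B_v:=\{(x,s):(\exists t\geq s)(a(x,t)\neq v)\}$ is $\Sigma^0_1(X)$, hence a limit of $Z$. At stage $t$, find the least $s\leq t$ such that $(x,s)$ appears to be outside some $B_v$, and guess $A(x)=v$; guess $0$ if there is no such $s$. Suppose that $a$ has settled below $b$ by stage $s_0$. Our guesses are then correct for all $x<b$ once $t\geq s_0$ and the approximations of $B_0,B_1$ have settled on $[0,b)\times[0,s_0]$.
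\end{proof}

Since $M$ is countable, we can iterate Lemma \ref{low} to obtain low sets $X_0,X_1,\dots$, where $X_0$ is the graph of $Z$ and $X_{j+1}=X_j\oplus G_j$, such that every infinite tree computable in some $X_j$ receives a path. Let $\X$ consist of the sets that are $\Delta^0_1$ in some $X_j$. Then $(M,\X)$ is a countable model of $\WKL_0+\theta$ in which every set is a limit of $Z$.

\smallskip

The following lemma says that each $\Sigma^0_2$-fact of this model is certified, in $N$, by a finite part of $\lambda$.

\begin{lemma}\label{open}
Let $\varphi(x)$ be a $\Sigma^0_2$-formula with parameters in $(M,\X)$, where $x$ may be a tuple. There is a first-order formula $\varphi^*(x,\rho)$ with parameters in $N$ such that for $x\in M$,
\[
(M,\X)\models\varphi(x)\quad\leftrightarrow\quad(\exists n\in\omega)\,N\models\varphi^*(x,\lambda\uh n),
\]
and $\varphi^*(x,\lambda\uh n)$ implies $\varphi^*(x,\lambda\uh(n+1))$.
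\end{lemma}
\begin{proof}
Write $\varphi(x)$ as $(\exists w)((x,w)\notin B)$, where $B$ is $\Sigma^0_1$ in some $X_j$. As $B$ is a limit of $Z$, the formula $(x,w)\notin B$ is $\Sigma^0_2(Z)$. So $\varphi(x)$ is equivalent to a formula $(\exists w)(\forall s)\psi(x,w,p,Z\uh s)$ with $\psi$ bounded. For $|\rho|\geq2$, let $\rho'$ be $\rho$ without its last two bits, and let $\varphi^*(x,\rho)$ be
\[
x,p\leq u_{\rho'}\ \wedge\ (\exists w\leq u_{\rho'})(\forall s\leq u_\rho)\,\psi(x,w,p,\sigma_\rho\uh s).
\]
For shorter $\rho$, let it be false. If $x,w,p\leq u_n$, then the code of $\neg\psi(x,w,p,\cdot)$ is polynomially bounded in the nonstandard number $u_n$, hence at most $u_{n+1}$. By Lemma \ref{block}, $\varphi^*(x,\lambda\uh(n+2))$ is therefore equivalent to
\[
x,p\leq u_n\ \wedge\ (\exists w\leq u_n)(\forall s\in M)\,\psi(x,w,p,Z\uh s).
\]
Both claims follow.
\end{proof}

\subsection{A cofinal family of clocks}\label{cof}
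We now come to the point where $\lambda$ is used as a missing limit.

\begin{thm}\label{cofinal}
The model $(M,\X)$ contains a cofinal family of clocks.
\end{thm}
\begin{proof}
For $i,k,s\in M$, let $m(k,s)$ be the number of stages $t<k$ that are true at $s$. Let $h(i,k,s)$ be the least $t\leq s$ that is true at $s$ and satisfies
\[
\big|\{j<|Z(t)|:Z(t)(j)\neq i(j)\}\big|>m(k,s),
\]
and let $h(i,k,s):=s$ if there is no such $t$. Put
\[
f_i(k,s):=\max\{h(i,k',s'):k'\leq k,\ s'\leq s\}.
\]
This family is $Z$-computable, so it belongs to $\X$.

\smallskip

First of all, every $f_i$ is a clock. Let $Q\in\Sc$ be the set coded by $i$. Given $k\in M$, let $m\in\omega$ be least with $k\leq u_m$. By Lemma \ref{S}(a), there is a least $n\in\omega$ such that $Q\uh n$ and $\lambda\uh n$ disagree in more than $m$ places; note that $n>m$. By Lemma \ref{true}, for $s\geq u_n$ we have $m(k,s)=m$ and $h(i,k,s)=u_n$, while $h(i,k',s)\leq u_n$ for $k'\leq k$. For $s<u_n$, we trivially have $h(i,k',s)<u_n$. Hence $f_i(k,\cdot)$ is bounded, and
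\begin{equation}\label{value}
f_i[k]=u_n,\quad\text{where $n-1$ is the $m$-th element of $Q\mathbin\triangle\lambda$.}
\end{equation}

Secondly, let $f\in\X$ be any clock. For $m\in\omega$, let $g(m)$ be the least $n\in\omega$ with $f[u_m]\leq u_n$. Apply Lemma \ref{open} to the $\Pi^0_1$-formula $\varphi(k,v)$ expressing $f[k]\leq v$. The set
\[
P:=\{(\rho_0,\rho_1,\rho_2)\in(2^{<\omega})^3:N\models\varphi^*(u_{\rho_0},u_{\rho_1},\rho_2)\}
\]
is the trace of an $N$-definable set, so $P\in\Sc$. Moreover,
\[
f[u_m]\leq u_n\quad\leftrightarrow\quad(\exists l\in\omega)\big((\lambda\uh m,\lambda\uh n,\lambda\uh l)\in P\big).
\]
Thus $g$ is arithmetical in $\lambda\oplus P$. Take $Q\in\Sc$ as in Lemma \ref{S}(b) and let $i\in M$ code $Q$. For any $k\in M$ and the least $m$ with $k\leq u_m$, equation \eqref{value} yields
\[
f[k]\leq f[u_m]\leq u_{g(m)}\leq f_i[k].\qedhere
\]
\end{proof}

\subsection{The weak pigeonhole principle}\label{php}
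By Theorem \ref{cofinal}, $\BS$ fails in our model. Nonetheless, its weak form survives. We write $\st$ for the standard part of a bounded rational of $N$.

\begin{thm}\label{wphp}
The model $(M,\X)$ satisfies $\WPHP$.
\end{thm}
\begin{proof}
Suppose that the $\Sigma^0_2$-formula $\varphi(x,y)$ defines an injection from $[0,2a)$ to $[0,a)$. With $\varphi^*$ as in Lemma \ref{open}, define in $N$
\[
S_\rho:=\{x<2a:(\exists y<a)\varphi^*(x,y,\rho)\}.
\]
The sets $S_{\lambda\uh n}$ increase with $n\in\omega$ and their union is $[0,2a)$. Each has at most $a$ elements in the sense of $N$, since $\varphi^*(\cdot,\cdot,\lambda\uh n)$ defines a part of the injection.

List the binary strings of $N$ as $\rho_0,\rho_1,\dots$ in order of length and fix a nonstandard $c$. Inside $N$, sort the elements $x<2a$ lexicographically by their pattern of membership in $(S_{\rho_j})_{j<c}$, and rename each element by its position. After this renaming, $S_{\rho_j}$ is a union of at most $2^j$ maximal intervals $[\alpha,\beta)$ of integers, for each $j\in\omega$.

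For standard $\rho$, let $O_\rho\subseteq[0,1]$ be the finite union of the corresponding real intervals $[\st(\frac{\alpha}{2a}),\st(\frac{\beta}{2a})]$. The sets $O_{\lambda\uh n}$ increase and have measure at most $\frac12$. The comparisons between the numbers $\frac{\alpha}{2a},\frac{\beta}{2a}$ and rationals are $N$-definable uniformly in $\rho$, so their trace on $\omega$ is a set $P\in\Sc$. Hence
\[
E:=\Big\{r\in2^\omega:\textstyle\sum_j r(j)2^{-j-1}\notin\bigcup_{n}O_{\lambda\uh n}\Big\}
\]
is arithmetical in $\lambda\oplus P$ and has measure at least $\frac12$.

By Lemma \ref{S}(c), some $r\in E$ is coded by an element $i\in N$. In $N$, put $q:=\sum_{j<c}i(j)2^{-j-1}$ and $x:=\lfloor2aq\rfloor<2a$. Then $x\in S_{\lambda\uh n}$ for some $n\in\omega$, and so $\st(q)\in O_{\lambda\uh n}$. Since $\st(q)=\sum_jr(j)2^{-j-1}$, this contradicts $r\in E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
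By Section \ref{wkl} and Theorem \ref{wphp}, $(M,\X)$ is a countable model of $\WKL_0+\WPHP+\theta$ in which every set is a limit of $Z$. By Theorem \ref{cofinal}, it satisfies item (ii) of Theorem \ref{equiv}. Hence $\UNC$ fails in it.
\end{proof}

\subsection{Consequences}\label{cons}
First of all, we obtain a negative answer to the question from \cite{FPU}, and no first-order axioms can change this answer.

\begin{cor}\label{c1}
Neither $\RCA_0$ nor $\WKL_0$ proves $\UNC$. More generally, if $T\supseteq\PA$ is a consistent theory in the language of first-order arithmetic, such as true arithmetic, then $\WKL_0+\WPHP+T$ does not prove $\UNC$.
\end{cor}
\begin{proof}
A proof would use only a finite part $\theta$ of $T$, contradicting Theorem \ref{main}.
\end{proof}

Secondly, the pigeonhole principle for $a+1$ pigeons and $a$ holes implies $\UNC$, while the one for $2a$ pigeons does not. We can also place $\UNC$ relative to $\CS$, which by \cite{FPU} is equivalent to the statement that dense sets of reals are infinite.

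\begin{cor}
Over $\RCA_0$, the principle $\UNC$ is incomparable with each of $\CS$, $\WPHP$, and $\WKL_0+\WPHP$.
\end{cor}
\begin{proof}
None of these implies $\UNC$, by Corollary \ref{c1}. Each of them implies $\CS$, which is $\Pi^1_1$ and not provable in $\RCA_0$, whereas $\UNC$ is $\Pi^1_1$-conservative over $\RCA_0$ by \cite{FPU}.
\end{proof}

Thirdly, the Baire category theorem for reals without a rate is derived in \cite{FPU} from $\Sigma^0_2$-induction, and also from the genericity principle $\Pi^0_1\mathsf{G}$. It is observed there that this theorem entails $\UNC$, via the dense open sets $\R\setminus\{x_i\}$. We therefore have the following lower bound.

\begin{cor}
The Baire category theorem, as formulated in \cite{FPU}, is not provable in $\WKL_0+\WPHP$.
\end{cor}

We end with two questions that our results leave open.

\begin{rem}[Further research]
First of all, the exact strength of the Baire category and Tietze theorems in the setting of \cite{FPU} is not determined here; for the former we only have the above lower bound. Secondly, Theorem \ref{main} bounds the first-order consequences of $\RCA_0+\neg\UNC$ by $\PA$. We do not know whether every countable model of the form $(M,\Delta^0_1(X))\models\RCA_0+\neg\BS$ can be extended, without new numbers, to a model of $\RCA_0+\neg\UNC$.
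\end{rem}

\end{document}
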